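\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\V{\mathbf{V}}
\def\W{\mathbf{W}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title[Quiver varieties, Maya diagrams and paths]
{A short proof of the Frenkel--Savage theorem on quiver varieties,
Maya diagrams and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Savage enumerated the irreducible components of Nakajima's
Lagrangian varieties for the infinite and cyclic quivers by tuples of
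Maya diagrams, and matched the resulting basis, weight by weight, with
the path basis of statistical mechanics. We give a short proof of these
results. One injective linear map turns the stability condition into a
system of linear inequalities on a Jordan type. The Maya diagrams are
obtained from a solution by transposition, and the path is the slack in
the inequalities. All levels, both quivers and the
$\widehat{\mathfrak{gl}}_{n+1}$ varieties are treated at once.
\end{abstract}

\maketitle

\section*{Introduction}

The study of solvable lattice models led E. Date, M. Jimbo, A. Kuniba,
T. Miwa and M. Okado \cite{DJKMO} to a combinatorial model for the
integrable highest weight module $L(\Lambda)$ of type $A_n^{(1)}$. Their
basis vectors are labeled by paths, and the weight of a path is computed
from a local energy function. Every path has a highest lift, which is a
tuple of Maya diagrams.

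The same module has a geometric model, constructed by H. Nakajima
\cite{N94} following work of G. Lusztig \cite{L91,L92}. Here the basis
vectors are labeled by irreducible components of quiver varieties.
I. Frenkel and A. Savage \cite{FS} proved that these components are
enumerated by the highest lifts, the rows of the diagrams being the
Jordan strings of a generic point, and that the resulting bijection
between components and paths preserves weights. They gave parallel
enumerations for $A_\infty$ and $\widehat{\mathfrak{gl}}_{n+1}$.

Our purpose is to simplify the proof of this theorem. The argument of
\cite{FS} analyzes the maps between individual Jordan strings at level
one, extends the analysis to higher level, and sorts the strings by a
greedy algorithm. It reaches the paths by cutting rectangles out of
diagrams and by a row-by-row computation of the level one energy. It
then quotes from \cite{DJKMO} the existence of highest lifts and the
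reduction of the weight of a path to level one.

We never look at maps between individual strings. A point of the quiver
variety is a pair $x,y$ of commuting operators on a graded space $\V$,
with a map $j:\V\to\W$. The subspace $K=\ker x\cap\im x^k$ is preserved
by $y$, and stability makes $(y,j):K_i\to K_{i+1}\oplus\W_i$ injective.
The resulting inequalities between dimensions say that a certain
function is weakly increasing. Transposing this function gives the
$k$th columns of the Maya diagrams, already in the right order, and its
increments form the $k$th step of the path. There is no separate level
one case and no sorting or cutting, and the two facts that \cite{FS}
quotes about lifts are proved along the way. The only external results
we need are the foundational ones of Lusztig and Nakajima stated in
Section~\ref{sec:varieties}, from which \cite{FS} also starts. The basis
of \cite{DJKMO} appears only as the target of the final isomorphism.

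Several ingredients have appeared before. The representation attached to
a Young diagram in Lemma~\ref{lem:point} is the one pictured in
\cite{FS}, and is familiar from monomial ideals \cite{N99}. The closest
geometric work is that of S.-J. Kang and E. Park \cite{KP,P}. They first
describe the components by Young walls, and then read the path of a
component from the spaces $\ker x^{k+1}/\ker x^k$, which $x^k$
identifies with our $K$. We use these spaces to obtain the enumeration
itself. Treatments of the same labels through crystals can be found in
\cite{AJL,FLOTW,S}; we do not use crystals. On the combinatorial side,
our inequalities are those defining cylindric partitions \cite{GK},
whose relation to Maya diagrams and paths is explained in \cite{FW,T}.
Lemma~\ref{lem:energy} is a closed form of the energy rule of \cite{NY},
and versions of it appear in \cite[Theorem~1.6]{DDJ} and
\cite[Section~3]{H}. The recovery of a cylindric partition from its
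slack, and a summation like that in Proposition~\ref{prop:weight}, are
also used in \cite[Sections~2 and~3]{H}. We therefore claim no novelty
for the combinatorial statements taken separately, although we prove
them all. The contribution is the direct passage from stability to the
inequalities, and the short proof of the whole theorem that results.

Section~\ref{sec:varieties} fixes notation and collects the background
results. Section~\ref{sec:components} enumerates the irreducible
components, and Section~\ref{sec:paths} matches them with paths and
computes their weights.


\section{The Quiver Varieties of Lusztig and Nakajima}
\label{sec:varieties}

Let $I=\Z$ in type $A_\infty$, and let $I=\Z/(n+1)\Z$ with $n\ge1$ in
type $A_n^{(1)}$, which we call the cyclic case. Functions on $I$ are
also regarded as functions on $\Z$. Fix a dominant weight
\[
\Lambda=\Lambda_{\gamma_1}+\dots+\Lambda_{\gamma_l}
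=\sum_{i\in I}w_i\Lambda_i,\qquad \gamma_1\le\dots\le\gamma_l,\quad l\ge1,
\]
where in the cyclic case we take $0\le\gamma_p\le n$. Let $\V$ and $\W$
be finite-dimensional $I$-graded complex vector spaces of dimensions
$\bv=(v_i)$ and $\bw=(w_i)$, and put $G_\V=\prod_i\Aut(\V_i)$.

\subsection{Lusztig's Varieties}

A representation of the doubled quiver on $\V$ is a pair $(x,y)$ of
endomorphisms of degrees $-1$ and $+1$, and the moment map is $xy-yx$.
Let $\tilde\Lambda_\V$ be the variety of commuting pairs with $x$
nilpotent. Lusztig's variety $\Lambda_\V$ is the closed subvariety on
which $y$ is nilpotent too. The two coincide when $I=\Z$.

A nilpotent $x$ has a homogeneous Jordan basis, made of \emph{strings}
\[
e_{i+k}\mapsto\dots\mapsto e_{i+1}\mapsto e_i\mapsto0,\qquad \deg e_r=r.
\]
Let $f_k(i)$ be the number of strings of length $k+1$ whose last vector
has degree $i$. The family $f=(f_k(i))_{k\ge0,\,i\in I}$ is the
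\emph{type} of $x$, and it determines the $G_\V$-orbit of $x$. Every
finitely supported family of nonnegative integers is a type for exactly
one $\bv$. Such families are called \emph{multisegments}. We say that
$f$ is \emph{aperiodic} if $\min f_k=\min_{i\in I}f_k(i)$ is zero for
every $k$.

Let $\mathcal{C}_f\subset\tilde\Lambda_\V$ consist of the pairs with $x$
of type $f$. Since $\tr([g,x]y)=\tr(g[x,y])$ for every endomorphism $g$
of degree zero, this is the conormal bundle of an orbit. The finitely
many $\mathcal{C}_f$ thus partition $\tilde\Lambda_\V$ into irreducible
locally closed sets of equal dimension. Hence their closures
$\bar{\mathcal{C}}_f$ are the distinct irreducible components of
$\tilde\Lambda_\V$.

\begin{prop}[{\cite[15.5, 15.6]{L91}}]
\label{prop:lusztig}
In the cyclic case, the irreducible components of $\Lambda_\V$ are the
$\bar{\mathcal{C}}_f$ with $f$ aperiodic.
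\end{prop}

\subsection{Nakajima's Varieties}
\label{sec:nakajima}

Write $\Hom(\V,\W)$ for the space of maps of degree zero. A triple
$(x,y,j)\in\tilde\Lambda_\V\times\Hom(\V,\W)$ is \emph{stable} if
$\ker j$ contains no nonzero graded subspace invariant under $x$ and
$y$. As $x$ and $y$ commute, this is the open condition
\begin{equation}
\label{eq:stable}
\bigcap_{r,s\ge0}\ker(jx^ry^s)=0.
\end{equation}
The connected group $G_\V$ acts freely on the stable triples, with a
geometric quotient \cite[Section~3]{N98}. Put
\begin{align*}
\mathcal{L}(\bv,\bw)&=(\Lambda_\V\times\Hom(\V,\W))^{\mathrm{st}}/G_\V,\\
\tilde{\mathcal{L}}(\bv,\bw)&=(\tilde\Lambda_\V\times\Hom(\V,\W))^{\mathrm{st}}/G_\V,\\
X_f&=(\bar{\mathcal{C}}_f\times\Hom(\V,\W))^{\mathrm{st}}/G_\V.
\end{align*}
The first is Nakajima's Lagrangian variety. The second, in the cyclic
case, is the $\widehat{\mathfrak{gl}}_{n+1}$ variety of \cite{FS}.
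Because stability is open, the nonempty $X_f$ are the distinct
irreducible components of $\tilde{\mathcal{L}}(\bv,\bw)$. In the cyclic
case, those with $f$ aperiodic are the components of
$\mathcal{L}(\bv,\bw)$, by Proposition~\ref{prop:lusztig}. Openness also
shows that $X_f\ne\emptyset$ if and only if there is a stable triple
with $x$ of type exactly $f$.

\begin{prop}[{\cite[10.14, 10.15]{N94}, \cite[4.16]{L92}}]
\label{prop:nakajima}
The irreducible module $L(\Lambda)$ is realized on a space $L(\bw)$ of
constructible functions on $\bigsqcup_\bv\mathcal{L}(\bv,\bw)$. This
space has a basis $\{g_X\}$ indexed by the irreducible components, where
$g_X$ is generically $1$ on $X$ and generically $0$ on the other
components. If $X\subset\mathcal{L}(\bv,\bw)$, then $g_X$ has weight
$\Lambda-\sum_iv_i\alpha_i$.
\end{prop}


\section{Irreducible Components at Arbitrary Level}
\label{sec:components}

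\subsection{The Stability Condition}

We have to decide which $X_f$ are nonempty. For a multisegment $f$, put
\begin{equation}
\label{eq:ab}
a_k(i)=\sum_{r\ge k}f_r(i),\qquad b_k(i)=w_i+a_k(i+1)-a_k(i).
\end{equation}
The family $a$ determines $f$, since $f_k=a_k-a_{k+1}$. Call $f$
\emph{admissible} if $b_k(i)\ge0$ for all $k$ and $i$.

\begin{lem}
\label{lem:injective}
If $X_f\ne\emptyset$, then $f$ is admissible.
\end{lem}

\begin{proof}
Take a stable triple $(x,y,j)$ with $x$ of type $f$. The space
$K=\ker x\cap\im x^k$ is spanned by the last vectors of the strings of
length greater than $k$, so $\dim K_i=a_k(i)$. Since $y$ commutes with
$x$, it preserves $K$, and we have a map
\[
(y,j):K_i\longrightarrow K_{i+1}\oplus\W_i.
\]
A vector in its kernel is killed by $x$, $y$ and $j$, so it is zero by
stability. Hence $a_k(i)\le a_k(i+1)+w_i$.
\end{proof}

\subsection{Maya Diagrams}

A \emph{Maya diagram} of charge $\gamma$ is a sequence of integers
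$m(0)<m(1)<\cdots$ with $m(k)=\gamma+k$ for large $k$. (In
\cite{DJKMO,FS} one also lists the remaining integers as
$\cdots<m(-2)<m(-1)$, which adds no information.) Equivalently,
$m(k)-k$ is weakly increasing and eventually equal to $\gamma$. The
\emph{Young diagram} of $m$ is the set of cells
\[
\{(i,k)\ |\ k\ge0,\ m(k)-k<i\le\gamma\},
\]
where $(i,k)$ lies in row $i$ and column $k$. Thus the rows are numbered
$\gamma,\gamma-1,\dots$ from the top. We write $m\le m'$ if
$m(k)\le m'(k)$ for all $k\ge0$, and $m[r]$ for the sequence $m(k)+r$.

Let $\mathcal{M}[\Lambda]$ be the set of tuples $M=(m_1,\dots,m_l)$ with
$m_p$ of charge $\gamma_p$. Tuples are compared componentwise. Call $M$
\emph{ordered} if
\[
m_1\le\dots\le m_l\quad\text{and, in the cyclic case,}\quad
m_l\le m_1[n+1].
\]
Let $f_M$ be the multisegment having one string for each nonempty row of
each of the $l$ diagrams. A row numbered $i$ gives a string of the same
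length whose last vector has degree $i\in I$. In the cyclic case, $M$ is
\emph{$n$-reduced} if $f_M$ is aperiodic, that is, if the numbers of the
rows of any given positive length miss some residue modulo $n+1$.

\begin{lem}
\label{lem:point}
For every $M\in\mathcal{M}[\Lambda]$, we have $X_{f_M}\ne\emptyset$.
\end{lem}

\begin{proof}
Give $\W$ a basis $e_1,\dots,e_l$ with $\deg e_p=\gamma_p$. Give $\V$ a
basis vector $e_{p,i,k}$ of degree $i+k$ for each cell $(i,k)$ of each
$m_p$. Let $x$ move cells left and $y$ move them up:
\[
xe_{p,i,k}=e_{p,i,k-1},\qquad ye_{p,i,k}=e_{p,i+1,k},
\]
the results being zero when $k=0$ and when $i=\gamma_p$, respectively.
Then $x$ and $y$ commute, and $x$ has type $f_M$. Let $j$ send each
corner vector $e_{p,\gamma_p,0}$ to $e_p$ and the other basis vectors to
zero. The coefficient of $e_{p,i,k}$ in a vector $u$ equals the
coefficient of $e_p$ in $jx^ky^{\gamma_p-i}u$. So \eqref{eq:stable}
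holds.
\end{proof}

\begin{lem}
\label{lem:transpose}
The map $M\mapsto f_M$ is a bijection from ordered tuples to admissible
multisegments. If $M$ is ordered and $a,b$ are attached to $f_M$ by
\eqref{eq:ab}, then
\begin{equation}
\label{eq:slack}
b_k(i)=\#\{1\le p\le l\ |\ m_p(k)=i+k\text{ in }I\}.
\end{equation}
For ordered $M$ and $M'$, we have $M\ge M'$ if and only if $a\le a'$.
\end{lem}

\begin{proof}
If $I=\Z$, let $P=\{1,\dots,l\}$. In the cyclic case, let $P=\Z$ and
extend each $t\in\Z^l$ to $P$ by $t_{p+l}=t_p+n+1$. Let $T$ be the set
of $t\in\Z^l$ that are weakly increasing on $P$. Setting
$t_p(k)=m_p(k)-k$ identifies ordered tuples with chains
$t(0)\le t(1)\le\cdots$ in $T$ that are eventually equal to
$(\gamma_p)$.

Let $C$ be the set of weakly increasing functions $c:\Z\to\Z$ such that
\begin{equation}
\label{eq:boundary}
\begin{cases}
c(i)=0\text{ for }i\ll0\text{ and }c(i)=l\text{ for }i\gg0&\text{if }I=\Z,\\
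c(i+n+1)=c(i)+l&\text{in the cyclic case.}
\end{cases}
\end{equation}
The rule
\[
t_p<i\iff p\le c(i)\qquad(p\in P,\ i\in\Z)
\]
describes one staircase region in $P\times\Z$ by its rows and by its
columns, as in the transposition of a partition. It is a bijection
$T\leftrightarrow C$ reversing the order in both directions, and
\begin{equation}
\label{eq:increments}
c(i+1)-c(i)=\#\{p\in P\ |\ t_p=i\}=\#\{1\le p\le l\ |\ t_p=i\text{ in }I\}.
\end{equation}
In particular, the transpose $c_\infty$ of $(\gamma_p)$ has increments
$w_i$. Ordered tuples $M$ now correspond to chains
$c_0\ge c_1\ge\cdots$ in $C$ that are eventually equal to $c_\infty$.
Counting the rows that reach column $k$, we find for $f=f_M$ that
\[
a_k(i)=\#\{p\in P\ |\ t_p(k)<i\le\gamma_p\}=c_k(i)-c_\infty(i).
\]
(In the cyclic case, the index $p+sl$ with $1\le p\le l$ accounts for
row $i-s(n+1)$ of $m_p$.) This proves injectivity and the assertion
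about the order.

For an arbitrary multisegment $f$, the functions $c_k=c_\infty+a_k$
satisfy \eqref{eq:boundary}, decrease weakly with $k$, and are
eventually equal to $c_\infty$. Their increments are
\begin{equation}
\label{eq:c}
c_k(i+1)-c_k(i)=b_k(i).
\end{equation}
So they all lie in $C$ exactly when $f$ is admissible, which identifies
the image. Finally, \eqref{eq:increments} and \eqref{eq:c} give
\eqref{eq:slack}.
\end{proof}

\subsection{Types $A_\infty$, $A_n^{(1)}$ and the
$\widehat{\mathfrak{gl}}_{n+1}$ Case}

Write $X_M=X_{f_M}$.

\begin{theo}[\cite{FS}]
\label{thm:components}
The variety $X_f$ is nonempty if and only if $f=f_M$ for some
$M\in\mathcal{M}[\Lambda]$, and exactly one such $M$ is then ordered.
Consequently $M\mapsto X_M$ is a bijection
\begin{enumerate}
\item from ordered tuples to $\bigsqcup_\bv\Irr\mathcal{L}(\bv,\bw)$, in
type $A_\infty$;
\item from $n$-reduced ordered tuples to
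$\bigsqcup_\bv\Irr\mathcal{L}(\bv,\bw)$, in type $A_n^{(1)}$;
\item from ordered tuples to
$\bigsqcup_\bv\Irr\tilde{\mathcal{L}}(\bv,\bw)$, in the
$\widehat{\mathfrak{gl}}_{n+1}$ case.
\end{enumerate}
Here $\Irr$ denotes the set of irreducible components.
\end{theo}

\begin{proof}
If $X_f\ne\emptyset$, then $f$ is admissible by
Lemma~\ref{lem:injective}, so $f=f_M$ for a unique ordered $M$ by
Lemma~\ref{lem:transpose}. The converse is Lemma~\ref{lem:point}. The
three bijections follow from the description of the components in
Section~\ref{sec:nakajima}.
\end{proof}

\begin{rem}{\upshape
When $l=1$, every tuple is ordered. Rows of equal length are
consecutive, so $n$-reduced means that no positive row length occurs
$n+1$ times. This gives the level one enumerations of \cite{FS}.}
\end{rem}


\section{The Correspondence With Paths}
\label{sec:paths}

From now on we are in the cyclic case. The simple roots are
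$\alpha_i=2\Lambda_i-\Lambda_{i-1}-\Lambda_{i+1}$ for $i\ne0$ and
$\alpha_0=2\Lambda_0-\Lambda_{-1}-\Lambda_1+\delta$, where $\delta$ is
the null root.

\subsection{Paths and Their Energy}

The following definitions are those of \cite{DJKMO}. Let $\epsilon_i$
($i\in I$) be the standard basis of $\Z^I$, and call a sum of $l$ of
these vectors, with repetitions allowed, a \emph{step}. The ground state
is the sequence of steps $\eta_\Lambda(k)=\sum_iw_i\epsilon_{i+k}$. A
\emph{$\Lambda$-path} is a sequence of steps $\eta=(\eta(k))_{k\ge0}$
that agrees with $\eta_\Lambda$ for large $k$. Let
$\mathcal{P}(\Lambda)$ be the set of these. A \emph{lift} of $\eta$ is
an ordered $M\in\mathcal{M}[\Lambda]$ with
$\eta(k)=\sum_p\epsilon_{m_p(k)}$ for all $k$. It is \emph{highest} if
$M\ge M'$ for every lift $M'$ of $\eta$.

The energy of two steps $u=\sum_p\epsilon_{\mu_p}$ and
$u'=\sum_p\epsilon_{\nu_p}$, where $0\le\mu_p,\nu_p\le n$, is
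\[
H(u,u')=\min_{\sigma\in S_l}\#\{p\ |\ \mu_p\ge\nu_{\sigma(p)}\}.
\]
Let $\pi$ be the linear map with
$\pi(\epsilon_i)=\Lambda_{i+1}-\Lambda_i$. The energy and the weight of
a $\Lambda$-path are
\begin{align*}
\omega(\eta)&=\sum_{k\ge1}k\bigl(H(\eta(k-1),\eta(k))
-H(\eta_\Lambda(k-1),\eta_\Lambda(k))\bigr),\\
\lambda_\eta&=\Lambda-\sum_{k\ge0}\pi(\eta(k)-\eta_\Lambda(k))
-\omega(\eta)\delta.
\end{align*}

\begin{lem}
\label{lem:energy}
In terms of the coordinates $u_0,\dots,u_n$ and $u'_0,\dots,u'_n$,
\[
H(u,u')=\max_{0\le i\le n}
\Bigl(\sum_{r=0}^{i}u'_r-\sum_{r=0}^{i-1}u_r\Bigr).
\]
\end{lem}

\begin{proof}
The expression in parentheses is
$d_i=\#\{p\ |\ \nu_p\le i\}-\#\{p\ |\ \mu_p<i\}$. Its maximum $d$
satisfies $0\le d_0\le d\le l$. Any $\sigma$ pairs at least $d_i$ of the
entries $\nu\le i$ with entries $\mu\ge i$, so $H\ge d$. Now list both
$\mu$ and $\nu$ in weakly increasing order. For $1\le p\le l-d$, take
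$i=\nu_{p+d}$. Since $d_i\le d$, at least $p$ entries $\mu$ are less
than $i$, so $\mu_p<\nu_{p+d}$. Any $\sigma$ containing these $l-d$
pairs shows that $H\le d$.
\end{proof}

\subsection{The Path of a Component}

For an admissible $f$, put
\[
\eta_f(k)=\sum_{i\in I}b_k(i)\epsilon_{i+k}.
\]
The $b_k(i)$ are nonnegative, have sum $l$ over $I$, and equal $w_i$ for
large $k$. So $\eta_f$ is a $\Lambda$-path. The zero multisegment gives
the ground state.

\begin{prop}
\label{prop:bijection}
Let $\eta\in\mathcal{P}(\Lambda)$. There is exactly one aperiodic
admissible $f$ with $\eta_f=\eta$. The admissible $f'$ with
$\eta_{f'}=\eta$ are given by $f'_k(i)=f_k(i)+\rho_k$, where $(\rho_k)$
is any finitely supported sequence of nonnegative integers.
\end{prop}

\begin{proof}
The equation $\eta_f=\eta$ reads
\[
a_k(i+1)-a_k(i)=\eta(k)_{i+k}-w_i.
\]
The right side has sum zero over $I$ and vanishes for large $k$. So
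there is a finitely supported integer solution $a$, and the others are
obtained by adding an integer constant to each $a_k$, almost all of the
constants being zero. Equivalently, we may add such constants to the
functions $f_k=a_k-a_{k+1}$. Exactly one choice makes $\min f_k=0$ for
all $k$. The solutions with $f'\ge0$ are obtained from this one by
adding nonnegative constants. They are admissible because
$b_k(i)=\eta(k)_{i+k}\ge0$.
\end{proof}

\begin{prop}
\label{prop:weight}
If $f$ is admissible of dimension $\bv$ and $\eta=\eta_f$, then
\[
\lambda_\eta=\Lambda-\sum_{i\in I}v_i\alpha_i
+\Bigl(\sum_{k\ge1}k\min f_{k-1}\Bigr)\delta.
\]
\end{prop}

\begin{proof}
Counting the vectors of a Jordan basis by their distance from the end of
their string gives $v_i=\sum_ka_k(i-k)$. Hence
\[
\sum_{k\ge0}(\eta(k)-\eta_\Lambda(k))
=\sum_{k,i}(a_k(i+1)-a_k(i))\epsilon_{i+k}
=\sum_iv_i(\epsilon_{i-1}-\epsilon_i).
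\]
The image of this vector under $\pi$ is $\sum_iv_i\alpha_i-v_0\delta$.
So it remains to prove that
\begin{equation}
\label{eq:degree}
\sum_{k\ge1}k\min f_{k-1}=v_0-\omega(\eta).
\end{equation}

By \eqref{eq:c}, the functions $c_k=c_\infty+a_k$ satisfy
$c_k(r+1-k)-c_k(r-k)=\eta(k)_r$. Since $f_{k-1}=c_{k-1}-c_k$, we get for
$k\ge1$ and $0\le i\le n$
\[
f_{k-1}(i+1-k)=c_{k-1}(1-k)-c_k(-k)
-\Bigl(\sum_{r=0}^{i}\eta(k)_r-\sum_{r=0}^{i-1}\eta(k-1)_r\Bigr).
\]
Take the minimum over $i$ and apply Lemma~\ref{lem:energy}:
\[
\min f_{k-1}=c_{k-1}(1-k)-c_k(-k)-H(\eta(k-1),\eta(k)).
\]
Subtract the same identity for the zero multisegment, and write
$z_k=a_k(-k)$:
\[
\min f_{k-1}=z_{k-1}-z_k
-\bigl(H(\eta(k-1),\eta(k))-H(\eta_\Lambda(k-1),\eta_\Lambda(k))\bigr).
\]
Multiplying by $k$ and summing gives \eqref{eq:degree}, because
$\sum_{k\ge1}k(z_{k-1}-z_k)=\sum_{k\ge0}z_k=v_0$.
\end{proof}

\subsection{The Two Bases}

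The path space representation is the restricted dual of $L(\Lambda)$,
with the basis $\{\xi_\eta\}_{\eta\in\mathcal{P}(\Lambda)}$ of
\cite[Theorems~5.4 and~5.7]{DJKMO}, in which $\xi_\eta$ has weight
$\lambda_\eta$. This basis enters only in the last sentence of the
theorem.

\begin{theo}[\cite{FS}]
\label{thm:main}
Every $\Lambda$-path $\eta$ has exactly one $n$-reduced lift $M_\eta$,
and this is its highest lift. The map $\eta\mapsto X_{M_\eta}$ is a
bijection from $\mathcal{P}(\Lambda)$ to
$\bigsqcup_\bv\Irr\mathcal{L}(\bv,\bw)$, and $g_{X_{M_\eta}}$ has weight
$\lambda_\eta$. Hence $g_{X_{M_\eta}}\mapsto\xi_\eta$ extends to a
linear isomorphism from $L(\bw)$ onto the path space representation,
and this isomorphism preserves weights.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:transpose} and \eqref{eq:slack}, the map
$M\mapsto f_M$ identifies the lifts of $\eta$ with the admissible
multisegments whose path is $\eta$. By
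Proposition~\ref{prop:bijection}, exactly one of these, $f$, is
aperiodic, and any other $f'$ satisfies $f'\ge f$, so that $a'\ge a$.
Thus there is a unique $n$-reduced lift, and it is highest by
Lemma~\ref{lem:transpose}.

Every ordered tuple lifts exactly one path. So $\eta\mapsto M_\eta$ is a
bijection onto the $n$-reduced ordered tuples, and these enumerate the
components by Theorem~\ref{thm:components}. By
Proposition~\ref{prop:nakajima}, the $g_{X_{M_\eta}}$ form a basis of
$L(\bw)$, with weights $\Lambda-\sum_iv_i\alpha_i$. Since $\min f_k=0$
for all $k$, Proposition~\ref{prop:weight} shows that this weight is
$\lambda_\eta$.
\end{proof}

\begin{rem}{\upshape
Without using the vectors $\xi_\eta$, we have reproved the formula
$\ch L(\Lambda)=\sum_{\eta\in\mathcal{P}(\Lambda)}e^{\lambda_\eta}$ of
\cite{DJKMO}. Keeping the constants $\rho_k$ in
Propositions~\ref{prop:bijection} and~\ref{prop:weight}, we also obtain
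\[
\sum_\bv\#\Irr\tilde{\mathcal{L}}(\bv,\bw)\,e^{\Lambda-\sum_iv_i\alpha_i}
=\ch L(\Lambda)\prod_{k\ge1}(1-e^{-k\delta})^{-1}.
\]
The extra factor is the character of the Heisenberg Fock space, so the
right side is the character of the corresponding
$\widehat{\mathfrak{gl}}_{n+1}$-module.}
\end{rem}


\end{document}
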